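# Thermal photon production in heavy-ion collisions: viscous corrections without a choice of hydrodynamic formalism

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show how to calculate the viscous correction to thermal photon spectra without the evolution equation for the shear tensor, which is where hydrodynamic formalisms differ. For any 3+1 flow, equation of state and ansatz for the correction to the rate, it equals a surface integral, an isotropic term proportional to the expansion rate, and an explicit second-order remainder. The isotropic term vanishes for a conformal plasma. The first-order correction then depends only on the temperature and velocity on the initial and final hypersurfaces. In relaxation-time kinetic theory we bound the error of this formula to all orders in gradients, uniformly in the photon energy. Second-order and divergence-type hydrodynamics started from equilibrium lack this uniformity. We also prove that the initial-surface term is a sharp upper bound on the exact correction. For Bjorken flow we find a term in the soft spectrum that fixes $\eta/s$ independently of both the formalism and the ansatz.

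## I. INTRODUCTION

Photons leave the quark-gluon plasma (QGP) without rescattering, so their spectrum records its departure from local equilibrium throughout the collision. Dusling [1] proposed using this to measure the viscosity-to-entropy ratio $\eta/s$. He observed numerically that viscosity can mimic an earlier starting time. He also estimated that the calculation stops being reliable at $p_T\approx2.5$ GeV, where the correction is as large as the equilibrium yield.

Peralta-Ramos and Nakwacki [2] identified a further obstacle. They evolved the fireball with a second-order theory (SOT) [3] and with a divergence-type theory (DTT) [4,5]. The SOT with $\eta/s=0.5$ gave nearly the same spectrum as the DTT with $\eta/s=0.3$. They traced the difference entirely to the viscous correction to the emission rate.

The viscous rates have since been much refined [6–9]. The standard procedure is still to insert the stresses of a chosen formalism into an ansatz for the distribution function and integrate over spacetime; see [10] for a review. De Brito and Denicol [11] recently tested this ansatz against solutions of the relaxation-time Boltzmann equation in Bjorken flow. They found that it misses the local photon rate considerably, even when the stress-energy tensor is well described. Garcia-Montero *et al.* [12] avoid the ansatz by solving QCD kinetic theory numerically in Bjorken flow. They obtain a scaling form for the spectrum, whose ideal limit is proportional to $p_T^{-4}$. We know of no error bound on the viscous correction to the integrated spectrum in a general flow.

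In this paper we replace the correction used in [2] by an expression that contains no shear tensor, and we bound its error. The starting point is that, in a conformal plasma, the Navier-Stokes correction to the rate is a total derivative along the path of the photon. Its integral is therefore a surface term. In kinetic theory this term remains accurate at momenta where the correction exceeds the equilibrium yield. To our knowledge neither fact has been noticed before.

Our tools are standard. Integration along rays and Gauss's theorem are used in theories of continuous hadron emission [13], and the sign argument in Sec. III C is that of Boltzmann's $H$ theorem. An expansion of particle spectra at decoupling in gradients of the initial fields was proposed, by a different method, in [14].

All our results are analytical. Those of Secs. III A and III E need no microscopic model. The all-order results of Secs. III B–III D assume a relaxation-time collision term and a rate proportional to the quark distribution, as in [11].

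Section II describes the evolution equations and the rates. Section III contains the results and their derivations, and Sec. IV summarizes them.

## II. THEORETICAL SETUP

### A. Evolution of the fireball

We use Cartesian coordinates $X^\mu$, signature $(+,-,-,-)$ and the Landau frame, with vanishing chemical potentials. The stress-energy tensor is

$$T^{\mu\nu}=\rho u^\mu u^\nu-p\Delta^{\mu\nu}+\Theta^{\mu\nu},\qquad \Theta^{\mu\nu}=\Pi^{\mu\nu}-\Pi\Delta^{\mu\nu},\tag{1}$$

where $\Delta^{\mu\nu}=g^{\mu\nu}-u^\mu u^\nu$, $\Pi^{\mu\nu}$ is the shear tensor and $\Pi$ is the bulk pressure. We write $w=\rho+p=sT$, $c_s^2=dp/d\rho$, $D=u\cdot\partial$, $\nabla^\mu=\Delta^{\mu\nu}\partial_\nu$ and $\theta=\partial\cdot u$. Angular brackets denote the transverse, symmetric and traceless projection, and $\sigma^{\mu\nu}=\nabla^{\langle\mu}u^{\nu\rangle}$. The Navier-Stokes stresses are $2\eta\sigma^{\mu\nu}$ and $-\zeta\theta$.

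Since $dp=w\,d\ln T$, the conservation equations are

$$D\ln T+c_s^2\theta=-\frac{c_s^2}{w}\,u_\nu\partial_\mu\Theta^{\mu\nu},\qquad b^\mu\equiv Du^\mu-\nabla^\mu\ln T=-\frac1w\,\Delta^\mu_{\ \nu}\partial_\lambda\Theta^{\lambda\nu}.\tag{2}$$

We allow any formalism of the form

$$\Pi^{\mu\nu}-2\eta\sigma^{\mu\nu}=-\tau_\pi(D\Xi)^{\langle\mu\nu\rangle}+S^{\mu\nu},\qquad \Pi+\zeta\theta=-\tau_\Pi D\Pi+S.\tag{3}$$

Here $\Xi^{\mu\nu}$ is the relaxing variable. The terms $S^{\mu\nu}$ and $S$ are at least quadratic in the dissipative variables and the first derivatives of $T$ and $u^\mu$. Israel-Stewart theory is of this form. So are the two theories of [2], which have $\Pi=0$ and

$$\begin{aligned}\text{SOT:}\quad&\Xi^{\mu\nu}=\Pi^{\mu\nu},&S^{\mu\nu}&=-\tfrac43\tau_\pi\theta\,\Pi^{\mu\nu}-\frac{\lambda_1}{2\eta^2}\Pi^{\langle\mu}_{\ \ \alpha}\Pi^{\nu\rangle\alpha},\\ \text{DTT:}\quad&\Xi^{\mu\nu}=\eta\xi^{\mu\nu},&S^{\mu\nu}&=\tau_\pi\big(D\eta-\tfrac23\eta\theta\big)\xi^{\mu\nu}-\frac{\lambda_1}{3}\Big(1+\frac{\tau_\pi T^4}{\eta}\Big)\xi^{\langle\mu}_{\ \ \alpha}\xi^{\nu\rangle\alpha}.\end{aligned}\tag{4}$$

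In the DTT, $\Pi^{\mu\nu}=\eta\xi^{\mu\nu}+O(\xi^2)$.

For statements to all orders in gradients, we let the distribution $f(X,k)$ of massless quarks obey the relaxation-time equation [15],

$$k\cdot\partial f=-\nu\,(f-f_0),\qquad \nu=\frac{E}{\tau_R},\qquad f_0=n(x).\tag{5}$$

Here $E=k\cdot u$, $x=E/T$, and $n$ is the Boltzmann or Fermi-Dirac function. In the conformal Anderson-Witting model, $\tau_R=5(\eta/s)/T$ with constant $\eta/s$.

Our examples use conformal Bjorken flow, with proper time $\tau$ and spacetime rapidity $\psi$. We take the photon at midrapidity, so $E=p_T\cosh\psi$. Let $v=\tanh\psi$, and write the longitudinal shear stress in the rest frame as $-w\bar\pi$. Then

$$\frac{d\ln T}{d\ln\tau}=-\frac{1-\bar\pi}{3},\qquad k_\mu k_\nu\sigma^{\mu\nu}=\frac{E^2(1-3v^2)}{3\tau},\qquad k_\mu k_\nu\Pi^{\mu\nu}=\frac{w\bar\pi E^2(1-3v^2)}{2}.\tag{6}$$

In kinetic theory both pressures are nonnegative, so $-1/2\le\bar\pi\le1/4$. Yields in Bjorken flow are given per unit transverse area.

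### B. Photon production

To linear order in the stresses, covariance fixes the form of the rate $R=k^0dN/d^4Xd^3k$ [7,8]:

$$R=R_0(x,T)+\delta R,\qquad \delta R=C_{\mu\nu}\Pi^{\mu\nu}+C\,\Pi,\qquad C_{\mu\nu}=\frac{A(x,T)\,k_{\langle\mu}k_{\nu\rangle}}{2T^2w},\qquad C=\frac{B(x,T)}{w}.\tag{7}$$

For a rate proportional to a Boltzmann distribution, Grad's ansatz gives $A=R_0$ and the Chapman-Enskog ansatz gives $A=5R_0/x$. We leave $A$ and $B$ arbitrary. We require only that they be smooth for $x>0$ and, together with their derivatives, decay exponentially at large $x$.

Together with Eq. (5) we use the unexpanded rate

$$R=\Gamma(x,T)\,f(X,k),\qquad\Gamma>0.\tag{8}$$

This is the forward-scattering form of the Compton and annihilation rates [1,11]. It is also the prescription applied to all channels in [2]. At fixed $\alpha_s$ the QGP rates [16,17] used there have $\Gamma=T^2\gamma(x)$, with

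$$\gamma(x)=\kappa_C\ln\Big(1+\frac{cx}{\alpha_s}\Big)+\kappa x+3\kappa\frac{I(x)}{x^2},\tag{9}$$

$$I(x)=3\zeta(3)+\frac{\pi^2x}{6}+x^2\ln2+4\,\mathrm{Li}_3(-e^{-x})+2x\,\mathrm{Li}_2(-e^{-x})-x^2\ln(1+e^{-x}).$$

The three terms describe $2\to2$ processes, annihilation with scattering, and bremsstrahlung. The constants $\kappa_C$, $\kappa$ and $c$ are positive, and their values will not matter. We have added the customary 1 inside the logarithm to keep the rate positive.

We will need the property

$$0\le q(x)\equiv-\frac{d\ln(\gamma/x)}{d\ln x}\le3,\qquad q(x)\to0\quad\text{as }x\to\infty.\tag{10}$$

To verify it, note that $q$ is a weighted mean of its values for the three terms. The first term gives a value in $[0,1]$, by concavity of the logarithm. The second gives 0 and dominates at large $x$. For the third, $I(0)=0$ and

$$\frac{I'(x)}{x^2}=\frac{\pi^2}{6x^2}+\frac{2\ln2}{x}-\frac{2\,\mathrm{Li}_2(-e^{-x})}{x^2}+\frac1{e^x+1}$$

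is a sum of positive decreasing functions. Hence $0<xI'/I\le3$, which proves Eq. (10).

The emitting region $\Omega$ is bounded by an initial surface $\Sigma_0$ at $\tau=\tau_0$ and a final surface $\Sigma_f$. We take the fields to be smooth, and $\Omega$ to be bounded or boost invariant. The spectrum is

$$N\equiv\frac{dN}{d^2p_TdY}=\int_\Omega d^4X\,R=N_0+\delta N,\tag{11}$$

where $N_0$ is the integral of the equilibrium rate over the actual fields $T$ and $u^\mu$. The formalism dependence reported in [2] is that of $\delta N$. If the rate jumps at a transition temperature, our formulas apply to each phase separately.

We orient $\Sigma_0$ to the future and $\Sigma_f$ outward, so that $\int_\Omega\partial_\mu K^\mu=\big(\int_{\Sigma_f}-\int_{\Sigma_0}\big)d\Sigma_\mu K^\mu$.

## III. RESULTS

### A. Reduction to a surface integral

A prime will denote $\partial/\partial x$, and a dot $T\,\partial/\partial T$ at fixed $x$. Define

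$$h(x,T)=\frac{\eta}{sT^2}\int_x^\infty dy\,(y-x)A(y,T),\qquad J^\mu=k^\mu h'-Tu^\mu\dot h.\tag{12}$$

Equivalently, $J^\mu=\partial h/\partial\beta_\mu$ with $\beta_\mu=u_\mu/T$, so $h$ acts as a generating function like those of [4]. Define also

$$Q=x^2h''-2x\dot h'+\dot h+\ddot h,\qquad V^\mu=\frac{(xh''-\dot h')\Delta^{\mu\nu}k_\nu-c_s^2TQ\,u^\mu}{w},$$

$$W=W_s+\frac{\zeta B}{w},\qquad \frac{W_s}{T}=-\Big(\frac13-c_s^2\Big)x^2h''-2c_s^2x\dot h'-(1-c_s^2)\dot h+c_s^2\ddot h.\tag{13}$$

Our first result is that *every solution of Eqs. (2) and (3) satisfies, for every photon momentum, the exact identity*

$$\delta N=\Big(\int_{\Sigma_f}-\int_{\Sigma_0}\Big)d\Sigma_\mu\,(J^\mu+J_2^\mu)-\int_\Omega d^4X\,W\theta+\int_\Omega d^4X\,\mathcal R,\tag{14}$$

where

$$\begin{aligned}J_2^\mu&=\Theta^{\mu\nu}V_\nu-u^\mu\big(\tau_\pi C_{\alpha\beta}\Xi^{\alpha\beta}+\tau_\Pi C\,\Pi\big),\\ \mathcal R&=-\Theta^{\mu\nu}\partial_\mu V_\nu+\Xi^{\alpha\beta}\partial_\mu(u^\mu\tau_\pi C_{\alpha\beta})+\Pi\,\partial_\mu(u^\mu\tau_\Pi C)+C_{\alpha\beta}S^{\alpha\beta}+CS.\end{aligned}\tag{15}$$

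To derive it, decompose $\partial_\mu u_\nu=u_\mu Du_\nu+\sigma_{\mu\nu}+\omega_{\mu\nu}+\Delta_{\mu\nu}\theta/3$, with $\omega_{\mu\nu}$ antisymmetric. Since $k^2=0$, we have $\Delta^{\mu\nu}k_\mu k_\nu=-E^2$. At fixed $k^\mu$ it follows that

$$\begin{aligned}k\cdot\partial x&=\frac{k_\mu k_\nu\sigma^{\mu\nu}}{T}+x\,k\cdot b-Tx^2\Big(\frac\theta3+D\ln T\Big),\\ Dx&=\frac{k\cdot\nabla\ln T+k\cdot b}{T}-xD\ln T,\\ k\cdot\partial\ln T&=k\cdot\nabla\ln T+Tx\,D\ln T.\end{aligned}\tag{16}$$

Any current $K^\mu=k^\mu G(x,T)+Tu^\mu H(x,T)$ therefore has divergence

$$\begin{aligned}\partial_\mu K^\mu={}&\frac{G'}{T}k_\mu k_\nu\sigma^{\mu\nu}+(\dot G+H')\,k\cdot\nabla\ln T+T\theta\Big(H-\frac{x^2G'}{3}\Big)\\&+T\big(-x^2G'+x\dot G-xH'+H+\dot H\big)D\ln T+(xG'+H')\,k\cdot b.\end{aligned}\tag{17}$$

For $G=h'$ and $H=-\dot h$, the term in $k\cdot\nabla\ln T$ cancels and the coefficient of $D\ln T$ is $-TQ$. The first term equals $2\eta C_{\mu\nu}\sigma^{\mu\nu}$, because $h''=\eta A/(sT^2)$. We eliminate $D\ln T$ and $b^\mu$ with Eq. (2) and use $W_s=T(c_s^2Q-x^2h''/3-\dot h)$. This gives

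$$2\eta\,C_{\mu\nu}\sigma^{\mu\nu}=\partial_\mu J^\mu-W_s\theta+V_\nu\partial_\mu\Theta^{\mu\nu}.\tag{18}$$

On the other hand, Eqs. (3) and (7) give

$$\delta R=2\eta\,C_{\mu\nu}\sigma^{\mu\nu}-\zeta C\theta-\tau_\pi C_{\mu\nu}D\Xi^{\mu\nu}-\tau_\Pi C\,D\Pi+C_{\mu\nu}S^{\mu\nu}+CS.$$

Insert Eq. (18) and integrate by parts the terms containing $\partial_\mu\Theta^{\mu\nu}$, $D\Xi^{\mu\nu}$ and $D\Pi$. The result is Eq. (14).

Both $\mathcal R$ and $\partial_\mu J_2^\mu$ are of second order in gradients. They are the only terms in which the formalism appears explicitly, and $J_2^\mu$ vanishes on $\Sigma_0$ for the equilibrium initial conditions of [2]. Two formalisms with the same $T$ and $u^\mu$ can differ only through these terms.

At first order, the interior of the fireball contributes only through $W\theta$, which is isotropic in the local rest frame. *Up to a surface term, the shear correction is thus indistinguishable from a bulk correction with $\zeta B/w=W_s$.* This holds at all momenta and in all flows.

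The function $W$ cannot be removed by a better choice of current. Suppose that the Navier-Stokes value of $\delta R$ equals $\partial_\mu K^\mu$ on all ideal flows, for a covariant current that is built from $k^\mu$, $u^\mu$ and $T$ and decays at large $x$. Such a current has the form used in Eq. (17). At a given point, $\sigma^{\mu\nu}$, $\nabla^\mu T$ and $\theta$ can be chosen independently. Matching their coefficients gives in turn $G=h'$, $H=-\dot h$ and $W=0$. So the first-order correction is a pure surface term if and only if $W=0$.

This is the case in a conformal plasma, at any coupling. There $c_s^2=1/3$, $\zeta=0$, $\eta/s$ is constant and $A=T^2a(x)$, so $\dot h=0$ and $W=0$. The first-order correction becomes

$$\boxed{\ \delta N_1=\mathcal S_0-\mathcal S_f,\qquad \mathcal S_{0,f}=\int_{\Sigma_{0,f}}d\Sigma_\mu k^\mu\,g\Big(\frac{k\cdot u}{T}\Big),\qquad g(x)=\frac\eta s\int_x^\infty a(y)\,dy.\ }\tag{19}$$

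It is a difference of two Cooper-Frye integrals, and it contains no gradient and no shear tensor.

As a check, take ideal Bjorken flow with $a=e^{-x}$, and set $z=p_T/T\propto\tau^{1/3}$. Direct integration of the Navier-Stokes rate over $\psi$ gives $\frac23(\eta/s)p_T\int d\tau\,[zK_0(z)-2K_1(z)]$. This equals $-2(\eta/s)p_T\int d\tau\,\frac{d}{d\tau}[\tau K_1(z)]$, in agreement with Eq. (19).

The term $\mathcal S_0$ has exactly the form of a population of photons already present at $\tau_0$. This makes precise the trade-off between viscosity and earlier emission seen in [1]. Moreover, $\mathcal S_0$ does not depend on the photon azimuth if the initial transverse velocity vanishes. The correction to the numerator of every flow harmonic $v_n$ then comes from $\Sigma_f$ alone.

### B. Accuracy to all orders in gradients

The ratio $\delta f/f_0$ grows with $E/T$, so one might expect Eq. (19) to fail for hard photons. We now show that it does not fail in the kinetic theory defined by Eqs. (5) and (8).

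Decompose $\Omega$ into segments of rays $X(\lambda)=X_{\rm in}+\lambda k$, so that $d^4X=|d\Sigma\cdot k|\,d\lambda$. On each segment introduce the optical depth $\chi\in[0,L]$ by $d\chi=\nu\,d\lambda$, and let $\ell=L-\chi$ be the depth that remains. Define

$$\varphi=\frac\Gamma\nu,\qquad \delta R_1=-\varphi\,k\cdot\partial f_0,\qquad \epsilon=\sup_\Omega\Big|\frac{d\ln\varphi}{d\chi}\Big|.\tag{20}$$

Here $\delta R_1$ is the first-order correction to the rate. It depends only on $T$ and $u^\mu$.

*If $f=f_0$ where the rays enter $\Omega$, and $\epsilon<1$, then the exact correction satisfies*

$$\Big|\delta N-\int_\Omega d^4X\,\delta R_1\Big|\le\int_\Omega d^4X\,\Big(\frac{\epsilon}{1-\epsilon}+e^{-\ell}\Big)|\delta R_1|.\tag{21}$$

No symmetry of the flow, conformal invariance or smallness of $\delta f=f-f_0$ is required.

To prove this, write Eq. (5) as $d\,\delta f/d\chi+\delta f=-df_0/d\chi$. Its solution is

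$$\delta f(\chi)=e^{-\chi}\delta f(0)-\int_0^\chi d\chi'\,e^{-(\chi-\chi')}\frac{df_0}{d\chi'}.$$

A segment contributes $\int_0^L\varphi\,\delta f\,d\chi$ to $\delta N$. Exchanging the order of integration gives

$$\int_0^Ld\chi\,\varphi\,\delta f=(Z\varphi\,\delta f)\big|_{\chi=0}+\int d\lambda\,Z\,\delta R_1,\qquad Z(\chi)=\int_0^{\ell}dt\,e^{-t}\frac{\varphi(\chi+t)}{\varphi(\chi)}.\tag{22}$$

By the definition of $\epsilon$, $|\varphi(\chi+t)/\varphi(\chi)-1|\le e^{\epsilon t}-1$. Hence

$$|Z-(1-e^{-\ell})|\le\int_0^\infty dt\,e^{-t}(e^{\epsilon t}-1)=\frac{\epsilon}{1-\epsilon}.\tag{23}$$

Integration over the segments proves Eq. (21). Nonequilibrium inflow adds the first term of Eq. (22), with the same estimate for $Z$.

Now specialize to the conformal Anderson-Witting model with $\Gamma=T^2\gamma(x)$. Then $\varphi=5(\eta/s)\gamma(x)/x$ depends only on $x$, and $\delta R_1=-k\cdot\partial g(x)$ exactly, with

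$$g(x)=\int_x^\infty dy\,\varphi(y)\,|n'(y)|.\tag{24}$$

This is the function $g$ of Eq. (19) for the model's own coefficient $a=5\gamma|n'|/x$. The left side of Eq. (21) is therefore $|\delta N-(\mathcal S_0-\mathcal S_f)|$. Moreover,

$$\epsilon\le\mathrm{Kn}\,\sup_\Omega|q(x)|,\qquad \mathrm{Kn}\equiv\sup_\Omega\Big|\frac{d\ln x}{d\chi}\Big|=\sup_\Omega\ \tau_RT\,\Big|\frac{k^\mu k^\nu}{E^2}\partial_\mu\beta_\nu\Big|.\tag{25}$$

The Knudsen number Kn is unchanged when $k^\mu$ is rescaled, and $q$ is bounded by Eq. (10). *The estimate is thus uniform in the photon energy.* For the rate (9) it even improves at high energy, since $q\to0$. The reason is that the rapidly varying factor $e^{-E/T}$ is never expanded in Eq. (22). Only the slowly varying $\varphi$ is approximated. The term $e^{-\ell}$ matters only within a few mean free paths of $\Sigma_f$.

In Bjorken flow, Eqs. (6) and (16) give

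$$k\cdot\partial x=\frac{Tx^2}{3\tau}(1-3v^2-\bar\pi).$$

The bracket is at most $9/4$ in magnitude and $\tau T$ increases with time, so $\mathrm{Kn}\le\frac{15}{4}(\eta/s)/(\tau_0T_0)$. For the values $\tau_0=1$ fm/c and $T_0=333$ MeV of [2], this bound is about $2.2\,\eta/s$.

The same expression shows that $\delta R_1$ can be negative only for $v^2>1/4$, where $x>2p_T/(\sqrt3\,T_0)$. That region is exponentially suppressed at large $p_T$, so $\int|\delta R_1|/(\mathcal S_0-\mathcal S_f)\to1$. For hard photons, Eq. (21) then bounds the *relative* error of the viscous correction itself.

### C. An upper bound at any viscosity

We remain in the conformal Anderson-Witting model, but drop every condition on the size of the gradients. Assume that $f=f_0$ on $\Sigma_0$ and that no quarks enter through $\Sigma_f$. The second condition is automatic if $\Sigma_f$ is spacelike.

*If $\gamma(x)/x$ is nonincreasing, then for every flow, every $\eta/s$ and every photon momentum,*

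$$\delta N\le\mathcal S_0=5\,\frac\eta s\int_{\Sigma_0}d\Sigma_\mu k^\mu\int_{k\cdot u/T}^\infty\frac{dy}{y}\,\gamma(y)\,|n'(y)|.\tag{26}$$

By Eq. (10) and its proof, this applies to the full rate (9) and to each channel separately.

Along a ray, $f$ is a weighted mean of its inflow value and earlier values of $f_0$. Hence $0\le f<n(0)$, and we can define $x_f$ by $n(x_f)=f$, with $x_f=\infty$ when $f=0$. Since $g'=\varphi n'$, Eq. (5) gives

$$\frac{d}{d\chi}\,g(x_f)=\varphi(x_f)\frac{df}{d\chi}=-\varphi(x_f)\,(f-f_0).$$

Add $\varphi(x)(f-f_0)$ to both sides and integrate over $\Omega$. We obtain the exact relation

$$\delta N=\mathcal S_0-\int_{\Sigma_f}d\Sigma_\mu k^\mu\,g(x_f)-\int_\Omega d^4X\,\nu\,[\varphi(x_f)-\varphi(x)]\,[n(x_f)-n(x)].\tag{27}$$

The integral over $\Sigma_f$ is nonnegative, because $g\ge0$ and $g(x_f)=0$ wherever $k^\mu$ points inward. The volume integral is nonnegative, because $\varphi$ and $n$ are both nonincreasing. This proves Eq. (26).

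The ratio $\mathcal S_0/(\eta/s)$ depends only on the initial state and the equilibrium rate. Once $T$ and $u^\mu$ are fixed, any excess $N-N_0$ therefore gives a lower bound on $\eta/s$, with no truncation of the dynamics of $\delta f$.

For annihilation with scattering, $\gamma=\kappa x$, the function $\varphi$ is constant. The volume integral in Eq. (27) then vanishes, and

$$\delta N=5\kappa\,\frac\eta s\Big(\int_{\Sigma_0}-\int_{\Sigma_f}\Big)d\Sigma_\mu k^\mu f.\tag{28}$$

For the channel that dominates Eq. (9) at high energy, the correction is thus a surface term to all orders.

This also shows that Eq. (26) is sharp. Take Bjorken flow up to a time $\tau_f$, with Boltzmann statistics, and define

$$\mathcal K(\tau)=\int_{\tau={\rm const}}d\Sigma_\mu k^\mu f_0=2\tau p_TK_1\big(p_T/T(\tau)\big),\qquad\mathcal K_0=\mathcal K(\tau_0).$$

All rays have the same optical depth $\chi=\int d\tau/\tau_R$. Equations (5) and (28) then give

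$$\delta N=5\kappa\,\frac\eta s\Big[(1-e^{-L})\,\mathcal K_0-\int_0^Ld\chi\,e^{-(L-\chi)}\,\mathcal K\Big].\tag{29}$$

By Eq. (6), $(\tau_0/\tau)^{1/2}\le T/T_0\le(\tau_0/\tau)^{1/4}$. Hence $L\to\infty$ and $\mathcal K(\tau_f)\to0$ as $\tau_f\to\infty$, and in this limit

$$\delta N=\mathcal S_0=10\,\kappa\,\frac\eta s\,\tau_0\,p_TK_1(p_T/T_0).\tag{30}$$

This holds for all $p_T$ and all $\eta/s$.

### D. Comparison with the SOT and the DTT

We now test the usual procedure against Eq. (29), for the same channel at fixed $\tau_f$ and $z=p_T/T_0\to\infty$. As in [2], the hydrodynamic evolution starts from $\Pi^{\mu\nu}=0$. We assume that $T$ decreases monotonically.

The emission is then concentrated near $\tau=\tau_0$ and $\psi=0$, where

$$x\simeq z\Big[1+\frac{\psi^2}{2}+\frac{\tau-\tau_0}{3\tau_0}\Big].$$

By Laplace's method, the mean emission delay is $\langle\tau-\tau_0\rangle\simeq3\tau_0/z$, and $N_0\simeq3\kappa\tau_0T_0\mathcal K_0/z$. These leading terms are the same in hydrodynamics and in kinetic theory. The contribution of the last term of Eq. (29) is at most $5\kappa(\eta/s)\int d\chi\,\mathcal K=N_0$ in magnitude. Therefore

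$$\delta N_{\rm exact}\simeq5\,(1-e^{-L})\,\frac\eta s\,\kappa\mathcal K_0.\tag{31}$$

In both the SOT and the DTT, Eqs. (3) and (4) give

$$\bar\pi=\frac{4\eta}{3w\tau_\pi\tau_0}(\tau-\tau_0)+O\big((\tau-\tau_0)^2\big),$$

with the coefficients evaluated at $\tau_0$. By Eqs. (6) and (7), $\delta R=Ax^2\bar\pi(1-3v^2)/4$. Laplace's method now yields

$$\delta N_{\rm Grad}\simeq\frac{3\tau_0}{\tau_\pi}\,\frac\eta s\,\kappa\mathcal K_0,\qquad \delta N_{\rm CE}\simeq\frac5z\,\delta N_{\rm Grad},\tag{32}$$

for the Grad and Chapman-Enskog ansätze.

With the Chapman-Enskog ansatz, the fraction of the exact correction that is recovered tends to zero. With Grad's ansatz, the ratio to the exact result tends to $3\tau_0/[5\tau_\pi(1-e^{-L})]$, which grows without bound as the fluid becomes more ideal. In fact $\tau_\pi\propto\eta/(sT)$, both in the kinetic model and in [2], so this limit of $\delta N_{\rm Grad}$ does not depend on $\eta/s$ at all. It measures how quickly the formalism builds up shear stress.

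By contrast, the ratio of the exact correction to the surface formula (19) tends to $1-e^{-L}$. This is so even though $\delta N/N_0$ grows like $z$.

### E. A formalism-independent measure of $\eta/s$

Equation (19) still depends on the ansatz through $a(x)$. In conformal Bjorken flow followed to late times, one term of the spectrum is free of this dependence too.

We assume only a Navier-Stokes limit. Precisely, suppose that $\tau T\to\infty$ at late times, with

$$\bar\pi=\frac43\frac{\eta/s}{\tau T}+O\Big(\frac1{(\tau T)^2}\Big),\qquad \frac R{T^2}=r(x)+\frac{\bar\pi}{4}x^2a(x)(1-3v^2)+O\Big(\frac{1}{x(\tau T)^2}\Big).\tag{33}$$

Suppose also that $r$ and $x^2a$ are $O\big(x^{-1}(1+x)^{-4}\big)$, and that $R=O(T^2/x)$ on bounded intervals of $\tau\ge\tau_0$. Let $\Lambda^2=\lim_{\tau\to\infty}\tau T^3$, which is fixed by the final entropy, and let $M_j=\int_0^\infty dx\,x^jr(x)$. *Then, as $p_T\to0$,*

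$$N=\frac{4M_3\Lambda^4}{p_T^4}-16\,\frac\eta s\,\frac{M_1\Lambda^2}{p_T^2}+O(p_T^{-1}).\tag{34}$$

The first term is the ideal result given in [12]. The second determines $\eta/s$ from the final entropy and the equilibrium rate alone.

To derive it, note that Eq. (6) gives

$$\frac{d\ln(\tau T^3)}{d(\tau T)}=\frac{3\bar\pi}{(2+\bar\pi)\,\tau T}=\frac{2\eta/s}{(\tau T)^2}+O\big((\tau T)^{-3}\big).$$

Thus $\Lambda$ exists, and $\tau T^3=\Lambda^2[1-2(\eta/s)T^2/\Lambda^2+O(T^4)]$. After some time $\tau_1$ the temperature is monotonic, and

$$\tau\,d\tau=\frac{3\tau^2|dT|}{T(1-\bar\pi)}=\Big[\frac{3\Lambda^4}{T^7}-8\,\frac\eta s\,\frac{\Lambda^2}{T^5}+O(T^{-3})\Big]|dT|.\tag{35}$$

Since $\int d\psi/x=\pi T/p_T$, the emission before $\tau_1$ is $O(1/p_T)$. The remainders in Eqs. (33) and (35) contribute at most a constant times $\int_0^{T(\tau_1)}dT/p_T$. Extending the other integrals to $T=\infty$ also costs $O(1/p_T)$.

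We can then substitute $x=p_T\cosh\psi/T$ and use $dv=d\psi/\cosh^2\psi$. The two terms containing $r$ are

$$\frac{3\Lambda^4M_3}{p_T^4}\int_{-1}^1dv\,(1-v^2)-8\,\frac\eta s\,\frac{\Lambda^2M_1}{p_T^2}\int_{-1}^1dv.$$

These are the two terms of Eq. (34). The term containing $a$ is proportional to $\int_{-1}^1dv\,(1-3v^2)=0$, which completes the derivation.

Equation (34) is an asymptotic statement. It neglects freeze-out and transverse expansion, so the window in which it could describe a real collision is narrow. Its direct use is as a constraint on scaling functions such as that of [12].

## IV. SUMMARY

We have expressed the viscous correction to thermal photon spectra in a form that does not require the shear tensor. The exact identity (14) confines the explicit difference between hydrodynamic formalisms, found in [2] to be large, to the terms (15). At first order only a surface integral and one isotropic function $W$ remain, and $W$ vanishes for a conformal plasma.

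In relaxation-time kinetic theory, the formula without the shear tensor has a controlled error at all orders in gradients. The estimate (21) holds in any 3+1 flow and uniformly in the photon energy. Equations (31) and (32) show that neither the SOT nor the DTT, started from equilibrium with either standard ansatz, is uniformly accurate in this sense. The initial-surface term is also a sharp upper bound at any viscosity. Finally, Eq. (34) gives a signature of $\eta/s$ in the soft spectrum that is independent of both formalism and ansatz.

Some uncertainties remain. The equilibrium yield $N_0$ still requires $T$ and $u^\mu$, although these are well described by hydrodynamics in the tests of [11] and did not cause the discrepancy in [2]. The function $A$ must come from microscopic physics, and near the crossover the term $W\theta$ must be kept. We have not proved the all-order bounds for the full QCD collision kernel, which couples quarks of different momenta.
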